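\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\def\bA{\mathbb{A}}\def\bC{\mathbb{C}}\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}\def\bR{\mathbb{R}}\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}\def\fg{\mathfrak{g}}\def\oM{\overline{M}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\var}{var}
\newcommand{\T}{\mathsf{T}}
\newcommand{\vT}{\mathsf{vT}}
\newcommand{\Tev}{\mathsf{Tev}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bad}{\mathrm{bad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Complete collineations and geometric Tevelev degrees of homogeneous varieties}
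\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Grassmannian, or any rational homogeneous variety of Picard rank one. We count maps from a fixed general pointed curve of genus $g$ to $X$ that send the marked points into general Schubert varieties. As $g\to\infty$, the number of transverse solutions is asymptotic to the Gromov-Witten invariant, provided that the expected dimension of the space of maps is at least $\epsilon g$ for some fixed $\epsilon>0$. This gives an explicit asymptotic formula for the geometric Tevelev degrees of $X$ in the range of degrees governed by Brill-Noether theory, where they were known only for projective spaces. The excess contributions are bounded without being classified, by using complete collineations to compare Duistermaat-Heckman measures.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{New results}

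Call a solution of an incidence problem \emph{transverse} if it is a reduced isolated point of the scheme of solutions. For Grassmannians and point conditions, our main result reads as follows.

\begin{thm}\label{thm:gr}
Fix integers $0<k<N$ and a real number $\epsilon>0$. Let $(C,p_1,\ldots,p_n)$ be a general pointed curve of genus $g$, and let $x_1,\ldots,x_n\in\Gr(k,N)$ be general. Suppose that
\begin{equation*}
Nd=k(N-k)(n+g-1)\qquad\text{and}\qquad n\ge\epsilon g.
\end{equation*}
Then, as $g\to\infty$, the number of transverse maps $f:C\to\Gr(k,N)$ of degree $d$ with $f(p_i)=x_i$ for all $i$ is
\begin{equation*}
(1+o(1))\cdot N\cdot\left(N^k\prod_{j=1}^{k-1}\left(2\sin\frac{\pi j}{N}\right)^{-2(k-j)}\right)^{g-1},
\end{equation*}
uniformly in $n$.
\end{thm}

More generally, let $X=G/P$, where $G$ is a simple, simply connected group and $P$ is a maximal parabolic subgroup. Write $m=\dim X$, let $H$ be the ample generator of $\Pic(X)$, and define the index $\iota\ge2$ by $-K_X=\iota H$. Maps of degree $d$ from a fixed curve of genus $g$ to $X$ have expected dimension
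\begin{equation*}
\vd(g,d)=\iota d+m(1-g).
\end{equation*}
Let $\gamma_1,\ldots,\gamma_n$ be Schubert classes whose codimensions add up to $\vd(g,d)$, and let $X_1,\ldots,X_n$ be general translates of the corresponding Schubert varieties. We denote by $\T_g(\gamma_1,\ldots,\gamma_n)$ the number of transverse maps $f:C\to X$ of degree $d$ with $f(p_i)\in X_i$, where $(C,p_1,\ldots,p_n)$ is general of genus $g$. We denote by $\vT_g(\gamma_1,\ldots,\gamma_n)$ the corresponding fixed-domain Gromov-Witten invariant.

\begin{thm}\label{thm:main}
For every $\epsilon>0$, there is an integer $g_0=g_0(X,\epsilon)$ with the following property. If $g\ge g_0$ and $\vd(g,d)\ge\epsilon g$, then
\begin{equation*}
(1-\epsilon)\cdot\vT_g(\gamma_1,\ldots,\gamma_n)\le\T_g(\gamma_1,\ldots,\gamma_n)\le\vT_g(\gamma_1,\ldots,\gamma_n)
\end{equation*}
for all Schubert classes $\gamma_1,\ldots,\gamma_n$ of total codimension $\vd(g,d)$.
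\end{thm}

There is nothing to count when $d<\frac{m}{\iota}(g-1)$, and the theorem applies as soon as $d/g$ exceeds $m/\iota$ by any fixed amount. The virtual count has the explicit asymptotics of Lemma \ref{lem:perron}, so we obtain an asymptotic formula for the geometric count in this whole range.

\subsection{Tevelev degrees of homogeneous varieties}

When all of the $\gamma_i$ are point classes, $\vT_g$ is the \textbf{virtual Tevelev degree} of Buch-Pandharipande \cite{bp}, and we write $\Tev^X_{g,n,d}$ for $\T_g$. This is the \textbf{geometric Tevelev degree} of \cite{cps,lp}. In \cite{lp}, that name is reserved for the case in which all solutions are transverse. We count the transverse solutions whether or not there are others.

The virtual counts are determined by the small quantum cohomology of $X$ \cite{bp}. For Grassmannians, they are given by the Vafa-Intriligator formula \cite{st,mo}. They equal the geometric counts when $d$ is sufficiently large in terms of $g$. This was proven for Grassmannians by Bertram-Daskalopoulos-Wentworth \cite{bdw}, and for point conditions on every $G/P$ by Lian-Pandharipande \cite{lp}. The latter argument obtains the vanishing of $H^1(C,f^*T_X)$ by making $f$ pass through at least $g+1$ general points.

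In lower degree, the space of stable maps has components of excess dimension that contribute to the virtual count. For $\bP^r$, Lian \cite{lian} removed these contributions by passing to complete collineations, and computed $\Tev^{\bP^r}_{g,n,d}$ in all degrees. This completed the results of \cite{cps,fl}. The proof rests on the Brill-Noether theorem, by which all excess comes from maps into hyperplanes. Cela-Lian \cite{cl} have proposed an extension to blow-ups of $\bP^r$ along linear spaces. For quadrics, Lian \cite{lian_quadrics} has determined when unobstructed non-degenerate maps exist. To our knowledge, the geometric counts outside the large degree regime have not been determined, even asymptotically, for any $G/P$ of Picard rank one other than $\bP^r$. For Grassmannians, the excess components belong to the Brill-Noether theory of vector bundles, in which the classical dimension theorem is false \cite{gt}.

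\begin{ex}
For $n\ge\epsilon g$, Theorem \ref{thm:main} and the calculations of \cite{bp} give
\begin{equation*}
\Tev^{\Gr(2,5)}_{g,n,d}\sim\frac{5-\sqrt5}{10}\left(\frac{25+5\sqrt5}{2}\right)^g\qquad\text{and}\qquad\Tev^{Q}_{g,n,d}\sim\frac{(2m)^g}{2},
\end{equation*}
where $Q$ is a smooth quadric of dimension $m\ge3$.

The conclusion of Theorem \ref{thm:main} cannot be improved to an equality, because $\Tev^{\bP^r}_{g,n,d}=(r+1)^g-n$ when $d=rg$ \cite{lian}, whereas the virtual count is $(r+1)^g$. Some growth condition on $\vd(g,d)$ is also needed. For even $g$, the count $\Tev^{\bP^1}_{g,3,g/2+1}$ is a Catalan number, of order $2^gg^{-3/2}$.
\end{ex}

We do not obtain an exact formula, we do not estimate $g_0$, and we do not treat the range in which $\vd(g,d)$ is sublinear in $g$.

\subsection{Complete collineations and Duistermaat-Heckman measures}

We make no attempt to describe the excess components. Their total contribution is bounded using the action of $G$, as follows.

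Suppose first that the conditions are hyperplanes. Let $W$ be a compactification of the space of unobstructed maps $C\to X$ whose degree is a large multiple of $g$. Equivariant quantum cohomology shows that the normalized Duistermaat-Heckman measure of $W$, for a one-parameter subgroup of $G$, has variance $O(1/g)$. We then degenerate $C$ so that it acquires rational tails. The limit of $W$ is an effective $G$-invariant cycle, whose components record both the geometric counts in lower degree and the excess contributions.

On most excess components, the image of $C$ lies in a hypersurface of degree bounded independently of $g$. This is the only place where Brill-Noether theory enters. A linear map from a fixed representation of $G$ therefore drops rank on such a component. By resolving this map to a complete collineation, we show that the variance of the component is bounded \emph{below} by a positive constant, whatever its dimension. Comparing the two estimates shows that these components carry a fraction $O(1/g)$ of the degree of $W$.

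To pass to arbitrary conditions, we cut open a small proportion of the handles of $C$. The K\"unneth decomposition of the diagonal then supplies the hyperplane conditions needed above.

The idea of using complete collineations to isolate degenerate maps is taken from \cite{lian}; their geometry is developed in \cite{vainsencher}. We also borrow the use of rational tails to kill obstructions from \cite{ghs}, and degeneration to chains of curves from \cite{eh}. The principle that badly obstructed curves lie in subvarieties of bounded degree appears, for curves of large degree, in \cite{lrt}.

\subsection{Outline}

After the preliminaries of \S\ref{sec:prelim}, we prove two gluing inequalities in \S\ref{sec:gluing}. The Brill-Noether estimates are in \S\ref{sec:bn}, and the lower bound on variances is in \S\ref{sec:var}. These are combined in \S\ref{sec:hyp} to treat hyperplane conditions. Theorems \ref{thm:gr} and \ref{thm:main} are deduced in \S\ref{sec:proof}.

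\subsection{Conventions}
\begin{itemize}
\item The ground field is $\bC$. Implied constants never depend on $g$.
\item We write $\fg$ for the Lie algebra of $G$, and $V_k$ for the irreducible representation $H^0(X,\cO(k))$.
\item The Schubert classes are $\sigma_w$, and the Poincar\'e dual basis is $\sigma_w^\vee$. A class is \emph{effective} if it is a non-negative combination of the $\sigma_w$.
\item A map $f:C\to X$ is \emph{unobstructed} if $H^1(C,f^*T_X)=0$. It is \emph{$k$-degenerate} if a non-zero element of $V_k$ vanishes on its image. A map $f:\bP^1\to X$ is \emph{very free} if $H^0(\bP^1,f^*\Omega_X)=0$.
\item The largest and smallest Harder-Narasimhan slopes of a vector bundle are $\mu_{\max}$ and $\mu_{\min}$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric and virtual counts}

The unobstructed maps form a smooth open subscheme $M_d^\circ(C)\subset\Mor_d(C,X)$ of dimension $\vd(g,d)$. By Kleiman's theorem \cite{kleiman}, all unobstructed solutions of $f(p_i)\in X_i$ are transverse, and they avoid the boundary of any given compactification of $M^\circ_d(C)$ over $X^n$. Conversely, a transverse solution has $h^0(f^*T_X)\le\vd(g,d)$, so is unobstructed.

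Thus $\T_g(\gamma_1,\ldots,\gamma_n)$ is the intersection number of $\gamma_1\times\cdots\times\gamma_n$ with the push-forward to $X^n$ of such a compactification. We extend $\T_g$ and $\vT_g$ multilinearly, setting them equal to zero on Schubert classes whose total codimension is not of the form $\vd(g,d)$. In genus zero, the boundary strata of the space of stable maps have the expected dimension \cite{fp}, so $\T_0=\vT_0$.

\begin{prop}\label{prop:upper}
We have $\T_g\le\vT_g$ on effective classes.
\end{prop}

\begin{proof}
Let $\oM$ be the fiber of $\overline{\cM}_{g,n}(X,d)\to\overline{\cM}_{g,n}$ over $(C,p_1,\ldots,p_n)$. Its obstruction space at $f$ is a quotient of $H^1(f^*T_X)$. Because $\fg$ generates $T_X$, the obstruction sheaf is a quotient of the trivial bundle with fiber $U=H^1(C,\cO_C)\otimes\fg$. The virtual class is therefore the intersection of a pure-dimensional cone in $\oM\times U$ with the zero section \cite[Proposition 2.2]{behrend}. Intersecting instead with a general constant section represents it by an effective cycle. Over $M_d^\circ(C)$, the cone is the whole bundle, so this cycle contains the closure of $M_d^\circ(C)$. Finally, effective cycles on $X^n$ pair non-negatively with products of Schubert classes.
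\end{proof}

\subsection{Quantum cohomology}

Let $*$ be the small quantum product on $H^*(X,\bR)$ at $q=1$. It is graded by $\bZ/\iota\bZ$ and preserves effective classes. Let $\E=\sum_w\sigma_w*\sigma_w^\vee$ be the quantum Euler class. The splitting axioms give
\begin{equation}\label{eq:tqft}
\vT_g(\gamma_1,\ldots,\gamma_n)=\int_X\gamma_1*\cdots*\gamma_n*\E^{*g},
\end{equation}
see \cite[\S2]{bp}.

Cheong-Li \cite{chl} prove that the matrix of multiplication by $H$ in the Schubert basis is irreducible, with index of imprimitivity $\iota$. Its left Perron-Frobenius eigenvector is unique up to scale, so it is an eigenvector for multiplication by every class. It thus defines a ring homomorphism $\varrho:H^*(X,\bR)\to\bR$ that is positive on all Schubert classes. Put
\begin{equation*}
\Delta=\varrho(\E),\qquad\Big\|\sum a_w\sigma_w\Big\|=\sum|a_w|\varrho(\sigma_w).
\end{equation*}
For this norm, multiplication by an effective class $\beta$ has operator norm $\varrho(\beta)$. The Perron-Frobenius theorem also gives a constant $c>0$ such that, for all large $j$,
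\begin{equation}\label{eq:coeff}
\int_XH^{*j}*\sigma_w^\vee\ge c\cdot\varrho(H)^j\qquad\text{whenever }\codim\sigma_w\equiv j\pmod\iota.
\end{equation}

\begin{lem}\label{lem:perron}
As $g\to\infty$, uniformly in $d$ and in Schubert classes $\gamma_i$ of total codimension $\vd(g,d)$, we have
\begin{equation*}
\vT_g(\gamma_1,\ldots,\gamma_n)=(1+o(1))\cdot\iota\cdot\Delta^{g-1}\prod_{i=1}^n\varrho(\gamma_i).
\end{equation*}
\end{lem}

\begin{proof}
The right hand side of \eqref{eq:tqft} is the trace of multiplication by $\gamma_1*\cdots*\gamma_n*\E^{*(g-1)}$, a class of degree $0$ modulo $\iota$. This trace is a sum over the complex characters $\psi$ of the ring, with multiplicities. Every character satisfies $|\psi(\sigma_w)|\le\varrho(\sigma_w)$. Exactly $\iota$ of them have $|\psi(H)|=\varrho(H)$, each with multiplicity one. These are $\sigma_w\mapsto\zeta^{\codim\sigma_w}\varrho(\sigma_w)$ with $\zeta^\iota=1$, and they give the main term. The others have $|\psi(\E)|<\Delta$, because $H*H^\vee$ is a summand of $\E$.
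\end{proof}

\subsection{Quasimaps}

A \emph{quasimap} of degree $d$ is a line bundle $L$ of degree $d$ on $C$ with a non-zero map $V_1\otimes\cO_C\to L$ satisfying the equations of $X$. Equivalently, it is an effective divisor of base-points, of some degree $b$, together with an \emph{underlying map} $C\to X$ of degree $d-b$. Quasimaps form a projective scheme $Q_d(C)$.

We regard $T^*X$ as a subbundle of $X\times\fg$. Its fiber at $x$ is the nilradical of the Lie algebra of the stabilizer of $x$, and so it annihilates the line in $V_1^\vee$ corresponding to $x$.

\begin{lem}\label{lem:codim}
There is a constant $\kappa\in(0,1]$, depending only on $X$, with the following property. Let $M$ be a line bundle on a smooth curve $C$. Then, the quasimaps in $Q_d(C)$ whose underlying map $f$ has $H^0(M\otimes f^*\Omega_X)\neq0$ form a locus of dimension at most
\begin{equation*}
(\iota-\kappa)d+m+h^0(M)\dim V_1.
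\end{equation*}
\end{lem}

\begin{proof}
Let $X_w\subsetneq X$ be a Schubert variety, and let $Y\to X_w$ be a Bott-Samelson resolution. The Borel subgroup acts on $Y$, and its open orbit is the Schubert cell. The boundary divisors form a basis of $\Pic(Y)$. The dual basis consists of rational curves $\beta_i$ through the torus-fixed point $x$ of the cell, namely the closures of its orbits under root subgroups.

We claim that $-K_Y\cdot\beta_i<\iota e$, where $e=H\cdot\beta_i$. The maps $(\bP^1,0)\to(Y,x)$ near $\beta_i$ form a family of dimension $-K_Y\cdot\beta_i$. This family injects into the space of maps $(\bP^1,0)\to(X,x)$ of degree $e$, which is irreducible of dimension $\iota e$ \cite{thomsen}. If the claim failed, all of the latter maps would have image in $X_w$, including the multiple covers of lines. Then $X_w$ would contain every line through a point of the cell, and hence every line meeting $X_w$. This is impossible, since $X$ is connected by chains of lines.

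Choose $\kappa\in(0,1]$ with $-K_Y\cdot\beta_i\le(\iota-\kappa)H\cdot\beta_i$ for all $w$ and $i$. If $f:C\to Y$ meets the open orbit, then its class is a non-negative combination of the $\beta_i$, and $f^*T_Y$ is generically generated by sections. Hence
\begin{equation*}
h^0(f^*T_Y)\le\deg f^*T_Y+\dim Y\le(\iota-\kappa)\deg f^*H+m.
\end{equation*}
Each base-point contributes one parameter, and $\iota-\kappa\ge1$. It follows that the quasimaps of degree $d$ into the Schubert divisor form a locus of dimension at most $(\iota-\kappa)d+m$.

For $s\in\bP(H^0(M)\otimes V_1)$, let $Q_s\subset Q_d(C)$ be the locus where the image of $s$ in $H^0(M\otimes L)$ vanishes. The function $\dim Q_s$ is upper semicontinuous and $G$-invariant, so it attains its maximum at a Borel-fixed point. Such a point is the tensor product of a section of $M$ with the equation of the Schubert divisor. Thus $\dim Q_s\le(\iota-\kappa)d+m$ for all $s$.

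Finally, let $\omega\in H^0(M\otimes f^*\Omega_X)\subset H^0(M)\otimes\fg$ be non-zero, and choose $v\in V_1$ with $s=\omega\cdot v\neq0$. Every quasimap with underlying map $f$ lies in $Q_s$, and the bound follows.
\end{proof}

Fix an integer $e_0$ with $\kappa e_0>2m+\dim V_1$. Taking $M=\cO_{\bP^1}$, we see that
\begin{equation}\label{eq:veryfree}
\text{for $e\ge e_0$, the maps that are not very free have codimension $>2m$ in $\Mor_e(\bP^1,X)$.}
\end{equation}

\section{Tails and bridges}\label{sec:gluing}

Consider an incidence problem on a pointed nodal curve of arithmetic genus $g$. In any family of curves, the relative scheme of maps to $X$ is smooth over the base at an unobstructed map. Unobstructed transverse solutions therefore deform to all nearby curves, and their number is a lower bound for $\T_g$. In this section, $\underline\gamma$ is a list of effective classes. By multilinearity, we may assume in the proofs that all classes are Schubert classes.

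\begin{lem}\label{lem:tail}
For effective classes $\delta_1,\ldots,\delta_k$, we have
\begin{equation*}
\T_g(\underline\gamma,\delta_1,\ldots,\delta_k)\ge\T_g(\underline\gamma,\delta_1*\cdots*\delta_k).
\end{equation*}
For Schubert classes, the right hand side is the number of unobstructed maps $C\cup R\to X$ satisfying the conditions $\underline\gamma$ on $C$ and the conditions $\delta_i$ on $R$, where $R\cong\bP^1$ is attached at a general point of $C$.
\end{lem}

\begin{proof}
A map from $C\cup R$ is unobstructed if and only if its restriction to $C$ is. Under evaluation at the node, the unobstructed maps from $C$ satisfying $\underline\gamma$ sweep out a cycle of class $\sum_w\T_g(\underline\gamma,\sigma_w)\sigma_w^\vee$, where we sum over all degrees. Because $\T_0=\vT_0$, the maps from $R$ satisfying the $\delta_i$ sweep out a cycle of class $\delta_1*\cdots*\delta_k$. The conditions on $R$ may be translated simultaneously by a general element of $G$. By Kleiman's theorem, the two families then meet transversally in the claimed number of points.
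\end{proof}

\begin{lem}\label{lem:bridge}
Let $k_1=\iota e_0+3m$, and let $\delta_1,\ldots,\delta_{k_1}$ be Schubert classes of positive codimension. Then,
\begin{equation*}
\T_{g+1}(\underline\gamma,\delta_1,\ldots,\delta_{k_1})\ge\sum_w\T_g(\underline\gamma,\sigma_w,\sigma_w^\vee*\delta_1*\cdots*\delta_{k_1}).
\end{equation*}
\end{lem}

\begin{proof}
Attach $R\cong\bP^1$ to a general curve $C$ of genus $g$ at two general points $a,b$, and impose the conditions $\delta_i$ on $R$. Let $S$ be the smooth variety of unobstructed maps from $C$ of a given degree satisfying $\underline\gamma$, with the marked points sent to the open Schubert cells. Choose a compactification $\overline S$ to which the evaluation $S\to X^2$ at $(a,b)$ extends. Let $\oM$ be the space of stable maps of degree $e$ whose stabilized domain is $R$, with its $k_1+2$ special points. We need only consider degrees for which
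\begin{equation*}
\dim S+\dim\oM-\sum\codim\delta_i=2m.
\end{equation*}
Summed over these degrees, the intersection number of $\overline S\times\oM$ with the gluing conditions and the $\delta_i$ is the right hand side of the Lemma. It remains to show that the intersection consists of unobstructed transverse maps from $C\cup R$.

The conditions $\delta_i$ cut $\oM$ down to dimension at most $2m$. By Kleiman's theorem, they avoid any given locus of codimension greater than $2m$. A stable map satisfying them thus has at most $2m$ nodes, so its restriction to the main component $R$ satisfies at least $k_1-2m=\iota e_0+m$ general conditions. This restriction therefore has degree at least $e_0$. By \eqref{eq:veryfree}, it is very free.

Let $U\subset\oM$ be the open set where the restriction to $R$ is very free. Evaluation at $(a,b)$ is smooth on the space of very free maps. It is then smooth on every boundary stratum of $U$, because rational trees can be translated by $G$ along with their points of attachment. Thus $\overline S\times_{X^2}U$ has pure dimension $\sum\codim\delta_i$. It has a smooth dense open subset on which the first factor lies in $S$ and the second has irreducible domain. The maps from $C\cup R$ in this subset are unobstructed, since $H^1(R,f^*T_X(-a-b))=0$. By Kleiman's theorem again, the conditions $\delta_i$ meet $\overline S\times_{X^2}U$ transversally, and only in this subset.
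\end{proof}

\section{Brill-Noether estimates}\label{sec:bn}

\subsection{Vector bundles}

We need only a weak form of the Brill-Noether theorem for bundles of bounded rank.

\begin{prop}\label{prop:bundles}
Fix $r\ge1$ and $\eta>0$. If $g$ is sufficiently large and $C$ is general of genus $g$, then every semistable bundle $F$ on $C$ of rank at most $r$ and slope at most $g-1$ has $h^0(F)\le\eta g$.
\end{prop}

By Serre duality, semistable bundles of rank at most $r$ and slope at least $g-1$ then have $h^1\le\eta g$. Consequently, if $F$ is any bundle of rank at most $r$, and $F^+\subset F$ is the part of its Harder-Narasimhan filtration with slopes greater than $g-1$, then
\begin{equation}\label{eq:hn}
h^0(F)\le\chi(F^+)+r\eta g.
\end{equation}

\begin{proof}
We argue by induction on $r$, the case of rank zero being vacuous. It suffices to prove the bound $h^0(F)\le4r\eta g+O(1)$ for $F$ of rank $r$. Fix a very general curve $\Gamma$ of genus $\ell\ge2$, with $\ell$ so large that $\eta\ell>4$ and that all bundles $N$ on $\Gamma$ of rank less than $r$ satisfy $h^0(N)\le\chi(N^+)+\eta\ell/2$.

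\emph{Step 1.} We first prove a weak form of Raynaud's condition \cite{raynaud}: if $F$ is a bundle of rank $r$ on $\Gamma$ with $\mu_{\max}(F)\le(1-\eta)\ell+1$, then
\begin{equation*}
\Theta_F=\{\xi\in\Pic^0(\Gamma):H^0(F\otimes\xi)\neq0\}
\end{equation*}
is a proper subset of $\Pic^0(\Gamma)$.

Suppose not. Saturating the maps $\xi^{-1}\to F$, we find an integer $e\ge0$ and a line subbundle $L\subset F$ of degree $e$ that moves in a family of dimension at least $\ell-e$. Then $N=L^{-1}\otimes(F/L)$ has $h^0(N)\ge\ell-e$. Write $N^+=L^{-1}\otimes(F'/L)$, and let $s\ge0$ be its rank. We obtain
\begin{equation*}
\deg F'-(s+1)e-s(\ell-1)=\chi(N^+)\ge\ell-e-\eta\ell/2.
\end{equation*}
Hence $F'$ has slope at least $\ell-1-\eta\ell/2>(1-\eta)\ell+1$, a contradiction.

\emph{Step 2.} Put $t=\lceil\eta\ell\rceil$. Let $\cB$ be the family of bundles of rank $r$ on $\Gamma$ with $\mu_{\max}\le\ell+1-t$ and $\chi\ge-r(t+1)$. This family is bounded, so it is parametrized by a scheme of some finite dimension $b$. By Step 1, the $(b+1)$-tuples of points lying on a common $\Theta_F$ with $F\in\cB$ form a set of dimension at most $b+(b+1)(\ell-1)<(b+1)\ell$.

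Fix $p,q\in\Gamma$ such that the powers of $\tau=\cO(q-p)$ are Zariski dense in $\Pic^0(\Gamma)$. By density, we can choose a finite set $S\subset\bZ$ with $|S|>b/\eta$ such that, for each $F\in\cB$, at most $b$ elements $a\in S$ have $\tau^a\in\Theta_F$. None of these choices depends on $g$.

\emph{Step 3.} Form a chain $C_0=\Gamma_0\cup\Gamma_1\cup\cdots\cup\Gamma_{u+1}$ of arithmetic genus $g$. Here, $\Gamma_1,\ldots,\Gamma_u$ are copies of $\Gamma$, each meeting its predecessor at $p$ and its successor at $q$, and the two end components have genus between $1$ and $\ell$. Choose a one-parameter smoothing of $C_0$ with regular total space.

Suppose that a general curve carries a semistable bundle of rank $r$ and slope at most $g-1$ with $h$ sections. After twisting by an effective divisor, we may assume that $-r<\chi\le0$. Relative moduli spaces of semistable sheaves are proper \cite[Theorem 1.21]{simpson}. Thus, after a finite base change, the generic fiber of our smoothing carries such a bundle, and this bundle has a flat extension whose special fiber $\cF$ is a semistable sheaf on $C_0$. Every subsheaf of $\cF$ has $\chi\le0$, and so every quotient has $\chi>-r$.

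Let $F_i$ be the restriction of $\cF$ to $\Gamma_i$, modulo torsion. Then $\cF\subset\bigoplus F_i$, and $F_i$ twisted down at the nodes is a subsheaf of $\cF$. Hence $\mu_{\max}(F_i)\le\ell+1$ and $\chi(F_i)>-r$. For $1\le i\le u$, the bundle
\begin{equation*}
F'_i=F_i\big((i-1)tp-itq\big)
\end{equation*}
therefore belongs to $\cB$.

For $a\in S$, there is a divisor on the total space, supported on $C_0$, which has degree $a$ on $\Gamma_0$, has degree $ut-a$ on $\Gamma_{u+1}$, and restricts to $\tau^a((i-1)tp-itq)$ on each remaining $\Gamma_i$. Twist by this divisor and apply semicontinuity. Since a bundle of rank $r$ has at most $r\max(0,\mu_{\max}+1)$ sections, we get
\begin{equation*}
h\le\sum_{i=1}^uh^0(F'_i\otimes\tau^a)+rut+O(1).
\end{equation*}
Each summand is at most $r(\ell+2)$, and vanishes for all but a fraction $\eta$ of the $a\in S$. Averaging over $S$ and using $u\ell\le g$, we conclude that
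\begin{equation*}
h\le\eta ru(\ell+2)+ru(\eta\ell+1)+O(1)\le4r\eta g+O(1).\qedhere
\end{equation*}
\end{proof}

\subsection{Maps with many obstructions}

\begin{prop}\label{prop:degenerate}
For every integer $A\ge1$, there is an integer $k=k(X,A)$ with the following property. Let $\delta>0$, let $g$ be sufficiently large, and let $C$ be general of genus $g$. Then, every map $f:C\to X$ of degree at most $Ag$ with $h^1(f^*T_X)>\delta g$ is $k$-degenerate.
\end{prop}

\begin{proof}
Since $\dim V_k$ grows like $k^m$, we may fix $k$ with $\dim V_k>2(4Ak+1)^{m-1}$. We may assume that $\delta\le1/4$. If the conclusion fails in genus $g$, then there is a smooth irreducible variety $Z$ dominating $\cM_g$, with a family of curves $\cC\to Z$ and a map $\cC\to X$, all of whose members are counterexamples. These maps are non-constant, because they are not $k$-degenerate.

We first find a subvariety of $X$ in which the curves pass through many general points. Let $\cC^j$ be the $j$-th fiber power of $\cC$ over $Z$, and let $d_j$ be the dimension of the image of $\cC^j\to X^j$. By symmetry, the differences $d_{j+1}-d_j\in[1,m]$ are non-increasing. Put $J=\lfloor\delta g/2m^2\rfloor$. Then there is a $j\le(m-1)J$ such that $J$ consecutive differences, starting with $d_{j+1}-d_j$, are all equal to the same integer $y$.

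Let $Z'$ be the component of a fiber of $\cC^j\to X^j$ through a general point. The curves parametrized by $Z'$ sweep out a subvariety of $X$ of dimension $y$. Let $Y$ be a resolution of this subvariety, with $Y=X$ if $y=m$. After shrinking $Z'$, the family of maps lifts to $Y$. Because $d_{j+J}-d_j=Jy$, the $J$-th fiber power of the universal curve over $Z'$ dominates $Y^J$.

Let $f:C\to Y$ be a general member of this family, so that $C$ is a general curve. Write $E=f^*T_Y$, and consider the exact sequence
\begin{equation*}
0\to T_C\to E\to N\to0.
\end{equation*}
The Kodaira-Spencer map of $Z'$ factors through $H^0(N)\to H^1(T_C)$. It has corank at most $mj$, since $Z'$ has codimension at most $mj$ in $\cC^j$. Hence
\begin{equation*}
h^1(E)\le mj+h^1(N)\le\delta g/2+h^1(N).
\end{equation*}
By the dominance above, $H^0(N)$ surjects onto the sum of the fibers of $N$ at $J$ general points. Every non-zero locally free quotient of $N$ thus has at least $J$ sections. For large $g$, Proposition \ref{prop:bundles} shows first that all Harder-Narasimhan slopes of $N$ modulo torsion exceed $g-1$, and then that $h^1(N)\le\delta g/2$. Therefore $h^1(E)\le\delta g$. It follows that $Y\neq X$, so $y\le m-1$. By Riemann-Roch, we also have $\mu_{\min}(E)\ge g-1-\delta g\ge g/2$.

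We finish with a slope estimate on jets, of the kind used in \cite{bm}. Let $U$ be the image of $V_k$ in $H^0(Y,\cO(k))$. Filter the trivial bundle $U\otimes\cO_C$ by the kernels of its maps to the pullbacks of the bundles of principal parts of $\cO(k)$ on $Y$. This filtration ends at zero, and its $i$-th graded piece is a subsheaf of $\operatorname{Sym}^iE^\vee\otimes f^*\cO(k)$. That piece has slope at most $Akg-ig/2$. Let $r_i$ be its rank. The degrees add up to zero, so $\sum ir_i\le2Ak\dim U$. Thus, at least half of the total rank comes from $i\le4Ak$, and
\begin{equation*}
\dim U\le2\binom{4Ak+y}{y}\le2(4Ak+1)^{m-1}<\dim V_k.
\end{equation*}
Hence $f$ is $k$-degenerate, a contradiction.
\end{proof}

\section{Complete collineations and variance}\label{sec:var}

\subsection{Basic notions}

Fix a root subgroup $SL_2\subset G$ with maximal torus $T$, and write $H^*_T(\mathrm{pt})=\bQ[a]$. All $\bQ$-line bundles in this section are $G$-linearized, and are written additively. For a projective $G$-variety $Z$ of dimension $\nu$, define
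\begin{equation*}
\vol(Z,L)=\int_Zc_1(L)^\nu,\qquad\var(Z,L)=\binom{\nu+2}{2}^{-1}a^{-2}\int_Zc_1^T(L)^{\nu+2}.
\end{equation*}
Both extend linearly to invariant cycles, and are preserved by equivariant specialization and by birational pullback. In particular, we may always pass to the normalization. If $L$ is ample, then equivariant Riemann-Roch gives
\begin{equation}\label{eq:weights}
\var(Z,L)=\lim_{t\to\infty}\frac{\nu!}{t^{\nu+2}}\sum_{w\in\bZ}w^2\dim H^0(Z,tL)_w,
\end{equation}
where the subscript denotes the $T$-weight space and $t$ is sufficiently divisible. In other words, $\var(Z,L)$ is the second moment of the Duistermaat-Heckman measure, whose total mass is $\vol(Z,L)$ \cite{dh,brp}. By continuity, $\var(Z,L)\ge0$ whenever $L$ is nef.

If $E\subset Z$ is an invariant Cartier divisor, then differentiating the definitions gives
\begin{equation}\label{eq:derivative}
\frac{d}{ds}\vol(Z,L-sE)=-\nu\vol(E,L-sE),\qquad\frac{d}{ds}\var(Z,L-sE)=-\nu\var(E,L-sE).
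\end{equation}

\subsection{Lower bounds}

Fix an irreducible representation $V$ of $G$, of dimension $v$. What matters in the next two statements is that the constants do not depend on $\dim Z$.

\begin{lem}\label{lem:spread}
Let $Z$ be an irreducible projective $G$-variety with an equivariant morphism to the Grassmannian of $j$-dimensional quotients of $V$, where $0<j<v$. Let $\cL$ be the pullback of the Pl\"ucker bundle. If $L-c\cL$ is nef for a rational number $c>0$, then
\begin{equation*}
\var(Z,L)\ge2^{-v^2-4}c^2\vol(Z,L).
\end{equation*}
\end{lem}

\begin{proof}
By continuity, we may assume that $B=L-c\cL$ is ample. Put $L'=B+\frac c2\cL$. We have $\cL^i=0$ for $i>v^2$, so the binomial expansions of $L^\nu$ and $(L')^\nu$ show that $\vol(Z,L')\ge2^{-v^2}\vol(Z,L)$.

The torus $T$ acts non-trivially on the image of $Z$. Otherwise, the simple group $G$ would act trivially there, contradicting the irreducibility of $V$. There are therefore two non-zero sections $s_0,s_1$ of $\cL$ with distinct $T$-weights $w_0,w_1$. Multiplication by $s_i^{tc/2}$ embeds $H^0(tL')$ in $H^0(tL)$, shifting weights by $tcw_i/2$. For every $w$, we have
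\begin{equation*}
(w+tcw_0/2)^2+(w+tcw_1/2)^2\ge t^2c^2/8.
\end{equation*}
Adding the bounds that the two embeddings give in \eqref{eq:weights}, we get $2\var(Z,L)\ge\frac{c^2}{8}\vol(Z,L')$.
\end{proof}

\begin{prop}\label{prop:spread}
For every rational $c>0$, there is a constant $c'=c'(c,v)>0$ with the following property. Let $Z$ be an irreducible projective $G$-variety, and let
\begin{equation*}
\phi:V\otimes\cO_Z\to\bigoplus_i\cA_i
\end{equation*}
be an equivariant map to a sum of line bundles, all numerically equivalent to $\cA$. Suppose that $\phi$ is non-zero at every point and injective at no point. If $L-c\cA$ is nef, then $\var(Z,L)\ge c'\vol(Z,L)$.
\end{prop}

\begin{proof}
Let $r<v$ be the generic rank of $\phi$. We resolve $\phi$ to a family of complete collineations: after an equivariant blow-up, we may assume that, for $1\le j\le r$, the $j\times j$ minors of $\phi$ cut out a Cartier divisor $D_j$. Here $D_1=0$, and we put $D_0=0$. Locally, row and column operations then bring $\phi$ to the form
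\begin{equation}\label{eq:smith}
\operatorname{diag}(1,\ t_1,\ t_1t_2,\ \ldots,\ t_1\cdots t_{r-1},\ 0,\ldots,0).
\end{equation}
For $1\le j<r$, the functions $t_j$ define an effective divisor $E_j=D_{j+1}-2D_j+D_{j-1}$. Its components are invariant, as $G$ is connected. Put $M_j=j\cA-D_j$, so that
\begin{equation*}
E_j=2M_j-M_{j-1}-M_{j+1}.
\end{equation*}

Dividing $\bigwedge^j\phi$ by the equation of $D_j$ gives a nowhere zero map from $\bigwedge^jV\otimes\cO_Z$ to a sum of line bundles numerically equivalent to $M_j$. Hence $M_j$ is nef. Restrict this map to a component of $E_j$ if $j<r$, and consider it on all of $Z$ if $j=r$. By \eqref{eq:smith}, it then has rank one everywhere, and is given by a decomposable form. It thus defines an equivariant morphism to the Grassmannian of $j$-dimensional quotients of $V$, and makes the Pl\"ucker bundle $\cL$ a subbundle of its target. Consequently, $M_j-\cL$ is nef there.

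Now put $c_j=4^{1-j}c$, and define $L_1=L$ and $L_{j+1}=L_j-\frac{c_j}{4}E_j$. The identity
\begin{equation*}
L_j-sE_j=(L_j-c_jM_j)+(c_j-2s)M_j+sM_{j-1}+sM_{j+1}
\end{equation*}
shows by induction that $L_j-c_jM_j$ is nef for all $j\le r$. It also shows that $L_j-sE_j-\frac{c_j}{2}M_j$ is nef for $0\le s\le c_j/4$. Lemma \ref{lem:spread} therefore applies, with $4^{-v}c$ in place of $c$, to $(Z,L_r)$ and to each component of $E_j$ with the bundle $L_j-sE_j$. On the other hand, \eqref{eq:derivative} gives
\begin{equation*}
\var(Z,L)=\var(Z,L_r)+\nu\sum_{j=1}^{r-1}\int_0^{c_j/4}\var(E_j,L_j-sE_j)\,ds,
\end{equation*}
and the same formula holds for $\vol$. The Proposition follows by comparing the two term by term.
\end{proof}

\section{Hyperplane conditions}\label{sec:hyp}

Write $H^{\times D}$ for the list consisting of $D$ copies of $H$. The goal of this section is the following.

\begin{prop}\label{prop:hyp}
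Let $\eta>0$. For every sufficiently large $g$, there is a positive integer $D\le\eta g$ such that
\begin{equation*}
\T_g(H^{\times D},\beta)\ge(1-\eta)\cdot\vT_g(H^{\times D},\beta)
\end{equation*}
for all effective classes $\beta$.
\end{prop}

\subsection{Setup}\label{sec:setup}

Fix an integer $A$ with $\kappa A>m+\dim V_1$, and let $k=k(X,A)$ be as in Proposition \ref{prop:degenerate}. Let $C$ be general of genus $g$, and put
\begin{equation*}
d=Ag,\qquad\nu=\vd(g,d)=(\iota A-m)g+m.
\end{equation*}
Note that $\nu\ge g$.

Let $C'$ be either $C$, or the union of $C$ with some rational tails. Let $\oM(C')$ be the coarse moduli space of genus $g$ stable maps to $C'\times X$, of degree $1$ over each component of $C'$ and of degree $d$ over $X$. For each component $Y\subset C'$, exactly one component of the domain maps isomorphically to $Y$, and we denote it again by $Y$. The restriction $s:C\to X$ is called the \emph{spine}. The rest of the domain consists of trees of rational curves.

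For a smooth point $z$ of $C'$ lying on $Y$, let $h_Y$ be the push-forward of $[z]\times H$ from the universal curve. This is the class of a $G$-linearized $\bQ$-line bundle, which depends on $z$ only up to algebraic equivalence. It is represented by the divisor of stable maps whose image meets $\{z\}\times X'$, where $X'\subset X$ is a hyperplane section. Any given stable map lies outside this divisor for general $(z,X')$. Thus $h_Y$ is nef. Moreover, $\nu$ general divisors of this kind meet a subvariety of dimension $\nu$ in finitely many points, which lie in any prescribed dense open subset.

Replacing rational trees by base-points defines an equivariant morphism $\oM(C')\to\oM(C)\to Q_d(C)$, see \cite{pr}. The class $h_C$ is the pullback of the fiber at $z$ of the universal line bundle on $C\times Q_d(C)$.

Let $W\subset\oM(C)$ be the closure of $M^\circ_d(C)$, and write $\deg W=\vol(W,h_C)$.

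\begin{lem}\label{lem:total}
We have $\deg W=\vT_g(H^{\times\nu})$ and $\var(W,h_C)=O(1/g)\cdot\deg W$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:codim} with $M=K_C$, the quasimaps whose underlying map is obstructed form a locus of dimension at most $(\iota-\kappa)d+m+g\dim V_1<\nu$. Those with unobstructed underlying map and $b>0$ base-points form a locus of dimension at most $\nu-(\iota-1)b<\nu$. Thus, the complement of $M_d^\circ(C)$ in $Q_d(C)$ has dimension less than $\nu$. It follows that $[W]$ and the virtual class of $\oM(C)$ have the same push-forward to the equivariant Chow group of $Q_d(C)$.

The equivariant integral of $h_C^j$ over $W$ is therefore the equivariant fixed-domain Gromov-Witten invariant of degree $d$ with $j$ insertions of $H$. Taking $j=\nu$ gives the first claim.

The splitting axioms, and so \eqref{eq:tqft}, also hold in $SL_2$-equivariant quantum cohomology, whose coefficient ring is $\bQ[a^2]$. Working there at $q=1$, put
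\begin{equation*}
\Phi(a)=\int_XH^{*(\nu+2)}*\E^{*g}.
\end{equation*}
By homogeneity, only maps of degree $d$ contribute to the coefficient of $a^2$. This coefficient is thus $\binom{\nu+2}{2}\var(W,h_C)$.

Lift the Schubert basis to a basis over $\bQ[a^2]$. The matrices of multiplication by $H$ and $\E$ are polynomials in $a^2$, so their operator norms are at most $\varrho(H)+O(|a|^2)$ and $\Delta+O(|a|^2)$ for $|a|\le1$. Because $g\le\nu$, we get $\Phi(a)=O(\varrho(H)^\nu\Delta^g)$ on the circle $|a|^2=1/\nu$. By Cauchy's estimate and Lemma \ref{lem:perron}, the coefficient of $a^2$ is $O(\nu)\cdot\deg W$, as needed.
\end{proof}

\subsection{Two degenerations}

Blow up $C\times\bA^1$ at $(p,0)$, where $p\in C$ is general. The special fiber is $C_1=C\cup R$, with $R\cong\bP^1$. Specializing $W$ in the relative space of stable maps gives an effective $G$-invariant cycle $W_1$ on $\oM(C_1)$. Call a component of $W_1$ \emph{good} if its general member has unobstructed spine, and \emph{bad} otherwise. Let $W_1^{\bad}$ be the bad part of $W_1$.

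Next, blow up $C_1\times\bA^1$ at $(q_1,0),\ldots,(q_K,0)$, where the $q_i\in C$ are general and $K$ will be chosen below. The special fiber is $C_2=C_1\cup R_1\cup\cdots\cup R_K$. Let $W_2$ and $W_2^{\bad}$ be the specializations of $W_1$ and $W_1^{\bad}$ to $\oM(C_2)$. For a point of $\oM(C_2)$, let $e_i$ be the total degree over $X$ of the rational tree attached to the spine at $q_i$.

In each of these families, the class $h_Y$ of a new tail deforms to $h_C$ on the general fiber. In particular,
\begin{equation}\label{eq:monomial}
\text{every monomial of degree $\nu$ in the $h_Y$ has integral $\deg W$ on $W_1$ and on $W_2$.}
\end{equation}
Each component contributes non-negatively to these integrals.

We will use the following dimension counts, which follow from the theory in genus zero \cite{fp}. Fix the spine. A tree of degree $e$ that contains one of the tails $R,R_i$ depends on at most $\iota e$ parameters, and on fewer if it is reducible. Any other tree of degree $e$, together with its point of attachment, depends on at most $\iota e-1$ parameters.

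\begin{lem}\label{lem:good}
For $0<D<\nu-1$, we have
\begin{equation*}
(\vT_g-\T_g)(H^{\times D},H^{*(\nu-D)})\le\int_{W_1^{\bad}}h_C^Dh_R^{\nu-D}.
\end{equation*}
\end{lem}

\begin{proof}
A good component has dimension $\nu$. By the dimension counts above, its general member is an unobstructed map with domain $C_1$. The relative space of stable maps is smooth over $\bA^1$ at such a point, so the component appears in $W_1$ with multiplicity one. The integral of $h_C^Dh_R^{\nu-D}$ over the good part thus counts unobstructed maps from $C_1$ that satisfy general hyperplane conditions, each once by Kleiman's theorem. By Lemma \ref{lem:tail}, it is at most $\T_g(H^{\times D},H^{*(\nu-D)})$. By \eqref{eq:monomial}, Lemma \ref{lem:total}, and \eqref{eq:tqft}, the integral over all of $W_1$ is $\vT_g(H^{\times D},H^{*(\nu-D)})$.
\end{proof}

The spine on a bad component might have only one obstruction, in which case Proposition \ref{prop:degenerate} says nothing about it. The purpose of the second degeneration is to turn one obstruction into many.

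\begin{lem}\label{lem:bad}
Let $Z$ be a component of $W_2^{\bad}$. Suppose that its general member has spine $s$, and has $e_i\ge e_0$ for $b$ values of $i$. Then $h^1(s^*T_X)>b/2$.
\end{lem}

\begin{proof}
A general member $f$ of $Z$ is the limit of a one-parameter family of stable maps in $\oM(C_1)$ with obstructed spines. By Serre duality, the generic spine $s'$ of this family has a non-zero section in
\begin{equation*}
H^0(K_C\otimes(s')^*\Omega_X)\subset H^0(K_C)\otimes\fg.
\end{equation*}
After rescaling, this section has a non-zero limit $\omega\in H^0(K_C)\otimes\fg$. The subbundle $T^*X\subset X\times\fg$ is closed, and the graphs of $s$ and of the $f|_{R_i}$ lie in the closure of the graph of $s'$. Therefore, $\omega$ is a section of $K_C\otimes s^*\Omega_X$, and $\omega(q_i)$ defines a section of $f^*\Omega_X$ on $R_i$. In particular, for each $i$, either $\omega(q_i)=0$ or $f|_{R_i}$ is not very free.

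Write $d_0=\deg s$ and $t=h^1(s^*T_X)$. The pairs $(s,[\omega])$ with these invariants form a family of dimension at most $(\vd(g,d_0)+t)+(t-1)$. Each $\omega$ has finitely many zeroes, and the $q_i$ are general. Hence, the pairs for which $\omega$ vanishes at $u$ of the $q_i$ form a family of dimension at most $\vd(g,d_0)+2t-1-u$.

If $\omega$ vanishes at exactly $u$ of the $q_i$, then there are at least $b-u$ indices for which $e_i\ge e_0$ and $f|_{R_i}$ is not very free. For each such index, the tree at $q_i$ depends on at most $\iota e_i-1$ parameters once the spine is fixed. This follows from \eqref{eq:veryfree} and homogeneity if the tree is irreducible, and was noted above otherwise. Altogether,
\begin{equation*}
\nu=\dim Z\le(\vd(g,d_0)+2t-1-u)+\iota(d-d_0)-(b-u)=\nu+2t-1-b.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Proposition \ref{prop:hyp}}

Choose a rational number $0<\alpha\le1/4$, independent of $g$, with $3\alpha\nu\le\eta g$. Put $j_0=\iota e_0+m$. Let $J\ge2j_0$ be a constant, to be chosen at the end, and take $K=\lfloor\alpha\nu/J\rfloor$. On $\oM(C_2)$, consider the nef class
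\begin{equation*}
L=\alpha h_C+\frac{\alpha}{K}\sum_{i=1}^Kh_{R_i}+(1-2\alpha)h_R.
\end{equation*}
Its coefficients add up to $1$, so it deforms to $h_C$ on $\oM(C)$. Write $W_2^{\bad}=W'+W''$, where $W'$ consists of the components whose general member has $e_i\ge e_0$ for at least $K/2$ values of $i$.

\emph{The volume of $W'$.} Let $Z$ be a component of $W'$. By Lemma \ref{lem:bad}, its general spine has $h^1(s^*T_X)>K/4$. Because $K$ grows linearly with $g$, Proposition \ref{prop:degenerate} shows that this spine is $k$-degenerate when $g$ is large.

Choose distinct points $z_0,\ldots,z_d\in C$, and let $\cA_i$ be the pullback to $Z$ of the $k$-th power of the fiber at $z_i$ of the universal line bundle on $C\times Q_d(C)$. Each $\cA_i$ is numerically equivalent to $kh_C$. Evaluation of quasimaps at the $z_i$ defines an equivariant map
\begin{equation*}
\phi:V_k\otimes\cO_Z\to\bigoplus_{i=0}^d\cA_i.
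\end{equation*}
It is non-zero everywhere, because a quasimap has at most $d$ base-points. It is injective nowhere, because the general spine is $k$-degenerate. Proposition \ref{prop:spread}, with $c=\alpha/k$, gives $\var(Z,L)\ge c'\vol(Z,L)$, where $c'>0$ is independent of $g$ and $Z$. All components of $W_2$ have non-negative variance, so Lemma \ref{lem:total} yields
\begin{equation}\label{eq:Wprime}
c'\vol(W',L)\le\var(W_2,L)=\var(W,h_C)=O(1/g)\cdot\deg W.
\end{equation}

\emph{The volume of $W''$.} Regard $L^\nu$ as the expected value of a random monomial in the $h_Y$, whose $\nu$ factors are chosen independently, with probabilities given by the coefficients of $L$. Call an index $i$ \emph{short} if the exponent of $h_{R_i}$ is less than $j_0$. This exponent is binomially distributed with mean at least $J$. By Chebyshev's inequality, each index is short with probability at most $4/J$. The probability that more than half of the indices are short is therefore at most $8/J$.

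A tree with $e_i<e_0$ moves in a family of dimension less than $j_0$, so it cannot satisfy $j_0$ general conditions of class $h_{R_i}$. By the discussion in \S\ref{sec:setup}, a monomial thus has integral zero on $W''$ unless more than half of the indices are short. By \eqref{eq:monomial}, we obtain
\begin{equation}\label{eq:Wsecond}
\vol(W'',L)\le\frac8J\deg W.
\end{equation}

\emph{Conclusion.} Combining \eqref{eq:Wprime} and \eqref{eq:Wsecond}, we have, for large $g$,
\begin{equation*}
\int_{W_1^{\bad}}\big(2\alpha h_C+(1-2\alpha)h_R\big)^\nu=\vol(W_2^{\bad},L)\le\frac9J\deg W.
\end{equation*}
The left hand side is a binomial average of the non-negative numbers $\int_{W_1^{\bad}}h_C^Dh_R^{\nu-D}$. For large $g$, the range $\alpha\nu\le D\le3\alpha\nu$ has weight at least $1/2$. By Lemma \ref{lem:good}, some $D$ in this range satisfies
\begin{equation*}
\sum_wb_w\cdot(\vT_g-\T_g)(H^{\times D},\sigma_w)\le\frac{18}{J}\deg W,\qquad\text{where }H^{*(\nu-D)}=\sum_wb_w\sigma_w.
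\end{equation*}
Every term of the sum is non-negative, by Proposition \ref{prop:upper}.

If $\codim\sigma_w\not\equiv\nu-D\pmod\iota$, then both counts of $(H^{\times D},\sigma_w)$ vanish. Otherwise, \eqref{eq:coeff} and Lemma \ref{lem:perron} give
\begin{equation*}
b_w\cdot\vT_g(H^{\times D},\sigma_w)\ge c_0\deg W
\end{equation*}
for large $g$, where $c_0>0$ depends only on $X$. Choosing $J\ge18/(c_0\eta)$ proves the Proposition for $\beta=\sigma_w$, and hence for all effective $\beta$. \qed

\section{Arbitrary Schubert conditions}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is Proposition \ref{prop:upper}. For the lower bound, we may discard the conditions of codimension zero. There remain $n\ge\epsilon g/m$ conditions. Put
\begin{equation*}
\epsilon'=\min\left(\frac12,\frac{\epsilon}{mk_1}\right),\qquad j=\lfloor\epsilon'g\rfloor,\qquad\theta=\frac{\varrho(H*H^\vee)}{\Delta}>0,\qquad\eta=\min\left(\frac\epsilon2,\frac{\theta\epsilon'}{2}\right).
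\end{equation*}
Let $D\le\eta g$ be the integer given by Proposition \ref{prop:hyp} in genus $g-j$.

Since $jk_1\le n$, we may apply Lemma \ref{lem:bridge} $j$ times, each time using $k_1$ of the original conditions. This bounds $\T_g(\gamma_1,\ldots,\gamma_n)$ from below by a sum of counts in genus $g-j$, indexed by tuples $w=(w_1,\ldots,w_j)$. The conditions in the term indexed by $w$ are effective, they include $\sigma_{w_1},\ldots,\sigma_{w_j}$, and their quantum product is
\begin{equation*}
\beta_w=\gamma_1*\cdots*\gamma_n*(\sigma_{w_1}*\sigma_{w_1}^\vee)*\cdots*(\sigma_{w_j}*\sigma_{w_j}^\vee).
\end{equation*}
By \eqref{eq:tqft}, we have $\sum_w\vT_{g-j}(\beta_w)=\vT_g(\gamma_1,\ldots,\gamma_n)$.

Suppose that at least $D$ of the classes $\sigma_{w_i}$ are equal to $H$. Keep $D$ of these, and use Lemma \ref{lem:tail} to replace all other conditions by their quantum product. By Proposition \ref{prop:hyp}, the term indexed by $w$ is at least $(1-\eta)\vT_{g-j}(\beta_w)$.

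It remains to show that the other tuples make up a negligible part of the virtual count. We have $\vT_{g-j}(\beta_w)=O(\varrho(\beta_w)\Delta^{g-j})$, and the numbers $\varrho(\sigma*\sigma^\vee)/\Delta$ form a probability distribution on the Schubert classes $\sigma$. The other tuples therefore contribute at most
\begin{equation*}
O(1)\cdot\Delta^g\prod_{i=1}^n\varrho(\gamma_i)\cdot\Pr[B<D],
\end{equation*}
where $B$ is binomially distributed with $j$ trials and success probability $\theta$. The mean of $B$ is $\theta\epsilon'g+O(1)$, whereas $D\le\theta\epsilon'g/2$, so $\Pr[B<D]\to0$. By Lemma \ref{lem:perron}, we conclude that
\begin{equation*}
\T_g(\gamma_1,\ldots,\gamma_n)\ge(1-\eta)(1-o(1))\cdot\vT_g(\gamma_1,\ldots,\gamma_n),
\end{equation*}
uniformly in the $\gamma_i$. As $\eta\le\epsilon/2$, the Theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gr}]
For $X=\Gr(k,N)$, we have $\iota=N$ and $\vd(g,d)=k(N-k)n$. By Theorem \ref{thm:main} and Lemma \ref{lem:perron}, the count is $(1+o(1))N\Delta^{g-1}\varrho(\mathrm{pt})^n$.

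The characters of the quantum cohomology ring are indexed by the $k$-element sets $\{z_1,\ldots,z_k\}$ of solutions of $z^N=(-1)^{k-1}$. They take the values
\begin{equation*}
\mathrm{pt}\mapsto(z_1\cdots z_k)^{N-k},\qquad\E\mapsto\frac{\prod_iNz_i^{N-1}}{\prod_{i\neq j}(z_i-z_j)},
\end{equation*}
and $\varrho$ corresponds to the $k$ solutions closest to $1$ \cite{st,rietsch}. Taking absolute values gives $\varrho(\mathrm{pt})=1$ and $\Delta=N^k\prod_{j=1}^{k-1}(2\sin(\pi j/N))^{-2(k-j)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{behrend} K. Behrend, \emph{Donaldson-Thomas type invariants via microlocal geometry}, Ann. of Math. \textbf{170} (2009).

\bibitem{bdw} A. Bertram, G. Daskalopoulos, and R. Wentworth, \emph{Gromov invariants for holomorphic maps from Riemann surfaces to Grassmannians}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem{bm} F. Bogomolov and M. McQuillan, \emph{Rational curves on foliated varieties}, in Foliation theory in algebraic geometry, Springer, 2016.

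\bibitem{brp} M. Brion and C. Procesi, \emph{Action d'un tore dans une vari\'et\'e projective}, Progr. Math. \textbf{92}, Birkh\"auser, 1990.

\bibitem{bp} A. Buch and R. Pandharipande, \emph{Tevelev degrees in Gromov-Witten theory}, arXiv:2112.14824.

\bibitem{cl} A. Cela and C. Lian, \emph{Complete quasimaps to $\mathrm{Bl}_{\bP^s}(\bP^r)$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{10} (2026), Article 25.

\bibitem{cps} A. Cela, R. Pandharipande, and J. Schmitt, \emph{Tevelev degrees and Hurwitz moduli spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022).

\bibitem{chl} D. Cheong and C. Li, \emph{On the Conjecture $\cO$ of GGI for $G/P$}, Adv. Math. \textbf{306} (2017).

\bibitem{dh} J. Duistermaat and G. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. \textbf{69} (1982).

\bibitem{eh} D. Eisenbud and J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986).

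\bibitem{fl} G. Farkas and C. Lian, \emph{Linear series on general curves with prescribed incidence conditions}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem{fp} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2, 1997.

\bibitem{ghs} T. Graber, J. Harris, and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{gt} I. Grzegorczyk and M. Teixidor i Bigas, \emph{Brill-Noether theory for stable vector bundles}, arXiv:0801.4740.

\bibitem{kleiman} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974).

\bibitem{lrt} B. Lehmann, E. Riedl, and S. Tanimoto, \emph{Non-free curves on Fano varieties}, arXiv:2304.05438.

\bibitem{lian} C. Lian, \emph{Degenerations of complete collineations and geometric Tevelev degrees of $\bP^r$}, arXiv:2308.00046.

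\bibitem{lian_quadrics} C. Lian, \emph{General curves on smooth quadric hypersurfaces}, arXiv:2611.23141.

\bibitem{lp} C. Lian and R. Pandharipande, \emph{Enumerativity of virtual Tevelev degrees}, arXiv:2110.05520.

\bibitem{mo} A. Marian and D. Oprea, \emph{Virtual intersections on the Quot scheme and Vafa-Intriligator formulas}, Duke Math. J. \textbf{136} (2007).

\bibitem{pr} M. Popa and M. Roth, \emph{Stable maps and Quot schemes}, Invent. Math. \textbf{152} (2003).

\bibitem{raynaud} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982).

\bibitem{rietsch} K. Rietsch, \emph{Quantum cohomology rings of Grassmannians and total positivity}, Duke Math. J. \textbf{110} (2001).

\bibitem{st} B. Siebert and G. Tian, \emph{On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. \textbf{1} (1997).

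\bibitem{simpson} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994).

\bibitem{thomsen} J. F. Thomsen, \emph{Irreducibility of $\oM_{0,n}(G/P,\beta)$}, Internat. J. Math. \textbf{9} (1998).

\bibitem{vainsencher} I. Vainsencher, \emph{Complete collineations and blowing up determinantal ideals}, Math. Ann. \textbf{267} (1984).

\end{thebibliography}

\end{document}
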